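# No Polynomial Kernel for Dart-Free Edge Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dart is the five-vertex graph obtained from a diamond by attaching a pendant vertex to a vertex of degree three. In Dart-free Edge Deletion we are given a graph $G$ and an integer $k$, and we must destroy all induced darts using at most $k$ edge deletions. We prove that this problem has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, even if $G$ is obtained from the line graph of a multigraph by removing a single edge. We also show that the problem is $\mathsf{WK}[1]$-complete. This settles one of the five-vertex cases left open by Marx and Sandeep in their study of $H$-free edge modification.

## 1 Introduction

For a fixed graph $H$, the $H$-free Edge Deletion problem asks for at most $k$ edges whose removal leaves the input graph with no induced copy of $H$. Adding edges instead gives $H$-free Edge Completion, and allowing both operations gives $H$-free Edge Editing. The deletion problem is NP-complete as soon as $H$ has two edges [1], and all three problems are fixed-parameter tractable by Cai's branching algorithm [3].

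Much less is known about polynomial kernels. The difficulty is that a deletion may create a new copy of $H$, which then calls for another deletion. Kratsch and Wahlström [11] used such cascades to rule out a polynomial kernel for a graph $H$ on seven vertices. This bound, like the others mentioned here, assumes $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. After work of Guillemot et al. [9], Cai and Cai [4] classified the cases in which $H$ is a path, a cycle or a 3-connected graph.

Marx and Sandeep [13] conjectured that $H$-free Edge Deletion has no polynomial kernel whenever $H$ is non-complete and has at least five vertices and two edges. They reduced the conjecture to nineteen graphs on five or six vertices. Bel Houari-Durand, Eiben and Wahlström [2] then found a polynomial kernel for one of these, the prison. The remaining small graphs therefore have to be examined individually.

We consider the *dart*, a five-vertex graph left open by this line of work. Its four-vertex induced subgraphs are the diamond, the paw, the complement of the paw, and the claw. The deletion problem has a polynomial kernel for each of them [8, 14, 16, 17]. The kernel for the claw is a recent result of Yuan, Sheng and Xiao [17], who show that cascades of deletions can be confined to polynomially many vertices. Dart-free graphs generalize both claw-free and diamond-free graphs, so one might expect a similar kernel for them. We show that there is none.

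**Theorem 1.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Dart-free Edge Deletion has no polynomial compression, and hence no polynomial kernel. This holds even for graphs obtained from the line graph of a multigraph by deleting one edge.*

The same reduction places the problem in the hierarchy of Hermelin et al. [10], who conjecture that no $\mathsf{WK}[1]$-hard problem has a polynomial Turing kernel.

**Theorem 2.** *Dart-free Edge Deletion is $\mathsf{WK}[1]$-complete. Hardness holds under the restriction of Theorem 1.*

### Overview of the Reduction

We reduce from Set Cover parameterized by the size of the universe. Each element chooses a set containing it by following a path in a binary tree of implications of the form "if $e$ is deleted, then $e'$ or $e''$ is deleted". Such trees are a known tool for kernel lower bounds [4, 9, 11]. Our task is to realize them with darts, so that a cascade cannot be stopped cheaply and the unused branches need no repair.

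To do so, we give weights to the vertices of a line graph and let an edge cost the product of the weights of its ends. The weights are later replaced by cliques of twins. Consider a vertex $h$ whose neighborhood consists of two cliques with one edge $pq$ between them, where $p$ lies in the first clique. If another pair in the first clique becomes nonadjacent, darts appear. Our weights force every solution to respond by deleting $pq$ or $hq$. With a few more cheap deletions, either choice turns the neighborhood of $h$ into a disjoint union of cliques.

The edges $pq$ and $hq$ lie in different cliques of the line graph, so each can trigger its own copy of the gadget. This gives the binary choice. To make both edges cheap we must make $q$ very light, and a second gadget restores the weights before the next choice. Thus a fixed list of weights suffices for the whole tree.

Section 3 describes the construction, and Sections 4 and 5 prove the two directions of its correctness.

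## 2 Preliminaries

Graphs are finite and simple unless we call them multigraphs. For $F\subseteq E(G)$, the graph $G-F$ is obtained by deleting the edges of $F$.

**Kernelization.** A *polynomial compression* of a parameterized problem is a polynomial-time algorithm that maps each instance $(I,k)$ to an equivalent instance of some fixed language, of size $k^{O(1)}$. A polynomial kernel is a compression into the problem itself. A *polynomial parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. If $\Pi$ has such a transformation to a problem with a polynomial compression, then $\Pi$ has a polynomial compression.

In Set Cover we are given a universe $U$ of size $n$, a family $\mathcal S$ of subsets of $U$ and an integer $t$. The question is whether at most $t$ members of $\mathcal S$ cover $U$. In Min Ones $d$-SAT we ask whether a CNF formula with at most $d$ literals per clause has a satisfying assignment with at most $k$ true variables. The class $\mathsf{WK}[1]$ is closed under polynomial parameter transformations, and hardness for it is defined using these transformations.

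**Theorem 3** (Dom, Lokshtanov and Saurabh [7]; see also [6, Chapter 15]). *Set Cover parameterized by $n$ has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

**Theorem 4** (Hermelin et al. [10]). *Set Cover parameterized by $n$ is $\mathsf{WK}[1]$-complete. So is Min Ones $d$-SAT parameterized by $k$, for every fixed $d\ge3$.*

**Dart-free graphs.** We say that $(c;\,a,m,b;\,z)$ is a *dart* of $G$ if these five distinct vertices induce exactly the edges
$$ca,\quad cm,\quad cb,\quad cz,\quad am,\quad mb.$$
In other words, the neighborhood of the *center* $c$ contains an induced path $a,m,b$ and a vertex $z$ with no neighbor on this path. We study the following problem.

> **Dart-free Edge Deletion**
>
> *Input:* A graph $G$ and an integer $k\ge0$.
>
> *Parameter:* $k$.
>
> *Question:* Can $G$ be made dart-free by deleting at most $k$ edges?

We use two types of neighborhoods, both familiar from the work of Chvátal et al. [5] on dart-free graphs.

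**Observation 5.** *If the neighborhood of $c$ is covered by two cliques, or induces a disjoint union of cliques, then $c$ is not the center of a dart.*

*Proof.* In a dart $(c;a,m,b;z)$, the vertices $a,b,z$ are pairwise nonadjacent, and $a,m,b$ is an induced path. ∎

By a theorem of Krausz [12], a graph is a line graph if and only if its edges can be partitioned into cliques with each vertex in at most two of them.

**Weights.** Let $w$ assign a positive integer to each vertex of $G$. The *cost* of an edge $uv$ is $w(u)w(v)$, and the cost of an edge set is the sum of the costs of its edges. A *solution* is a set $F\subseteq E(G)$ such that $G-F$ is dart-free.

The *expansion* $G^w$ replaces each vertex $v$ by a clique $C_v$ of size $w(v)$, and each edge $uv$ by all edges between $C_u$ and $C_v$. The following averaging argument is the one used by Yuan [15, Lemma 4] for claw-free completion.

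**Lemma 6.** *The graph $G$ has a solution of cost at most $k$ if and only if $(G^w,k)$ is a yes-instance of Dart-free Edge Deletion.*

*Proof.* Let $F$ be a solution for $G$. We obtain $(G-F)^w$ from $G^w$ by deleting as many edges as the cost of $F$. No two vertices of a dart have the same closed neighborhood, so a dart of $(G-F)^w$ would use at most one vertex from each $C_v$. It would then give a dart of $G-F$. Hence $(G-F)^w$ is dart-free.

Conversely, suppose that $G^w-F^*$ is dart-free and $|F^*|\le k$. Choose $v^*\in C_v$ uniformly and independently for every $v$, and let
$$F=\{uv\in E(G):u^*v^*\in F^*\}.$$
The graph $G-F$ is isomorphic to an induced subgraph of $G^w-F^*$, so $F$ is a solution. If $F^*$ has $c_{uv}$ edges between $C_u$ and $C_v$, then $uv\in F$ with probability $c_{uv}/(w(u)w(v))$. The expected cost of $F$ is therefore $\sum_{uv}c_{uv}\le k$, and some choice has cost at most $k$. ∎

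## 3 Structure of the Instance

Fix an instance $(U,\mathcal S,t)$ of Set Cover. We remove empty and repeated sets, so $|\mathcal S|\le2^n$. We may assume that $n\ge2$, that $1\le t\le n$, and that every element belongs to some set. Any other instance can be solved directly and replaced by one with $U=\{1,2\}$, $\mathcal S=\{\{1\},\{2\}\}$ and $t\in\{1,2\}$. Put
$$M=8n^2,\qquad W=(n+1)M,\qquad k=(t+1)MW^3-1.$$
Note that $k<W^4$.

For each $u\in U$, take a rooted tree $T_u$ of depth at most $n$ in which every inner node has exactly two children, and whose leaves correspond bijectively to the sets containing $u$.

### 3.1 Cells and Ports

The graph is built from *cells*. A cell $x$ owns a vertex $h_x$, called its *hub*, and some number of *arms*. An arm is a pair $(p,q)$ of further vertices, called its *base* and its *tip*. The cells and their weights are as follows.

| Type | One cell for each | Arms | Hub | Base | Tip |
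|---|---|---|---|---|---|
| start cell | instance | $n$ | $W^4$ | $W^2$ | $W$ |
| relay | node of a tree $T_u$ | $1$ | $W^4$ | $W^2$ | $W$ |
| fork | inner node of a tree $T_u$ | $1$ | $W^3$ | $W^2$ | $1$ |
| set cell | set $S\in\mathcal S$ | $1$ | $W^4$ | $W^2$ | $MW$ |
| cap | set $S\in\mathcal S$ | $0$ | $W^4$ | – | – |

There are two more vertices $s,s'$, both of weight $1$. We say that they are owned by the *source*, which is not a cell.

A *port* is one of the following pairs of vertices:

- the pair $\{p,q\}$, for every arm $(p,q)$;
- the pair $\{h_x,q\}$, for every fork $x$ with arm $(p,q)$;
- the pair $\{s,s'\}$.

The *tip* of a port is $q$ in the first two cases and $s$ in the last. Its other vertex is its *mate*. Every port *enters* exactly one cell:

1. The port $\{s,s'\}$ enters the start cell.
2. The ports of the start cell are indexed by $U$. The port of $u$ enters the relay of the root of $T_u$.
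3. The port of the relay of an inner node enters the fork of that node.
4. The two ports of the fork of a node enter the relays of its two children, one each.
5. The port of the relay of a leaf enters the set cell of the corresponding set.
6. The port of the set cell of $S$ enters the cap of $S$.

We write $x\to y$ if a port owned by $x$ enters $y$. The next observation is immediate from these rules.

**Observation 7.** *The relation $\to$ is acyclic and never joins two relays. A cell with more than one port sends its ports to distinct relays. A set cell is entered by between $1$ and $n$ ports, all owned by relays. Every other cell is entered by exactly one port.*

### 3.2 The Graph

For each cell $x$, let $K_x$ consist of its hub, its bases, and the vertices of all ports entering $x$. If $x$ is not a fork, let $L_x$ consist of its hub and the tips of its arms. Let $\mathcal Q$ be the family of all these sets.

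Two distinct vertices are adjacent in $G_0$ exactly when some member of $\mathcal Q$ contains both. Our weighted instance is
$$G=G_0-\{ss'\}.$$

For a fork $x$ with arm $(p,q)$, we use $L_x$ as a second name for $K_y$, where $y$ is the relay entered by $\{h_x,q\}$. With this convention, the hub of every cell $x$ lies in exactly the cliques $K_x$ and $L_x$.

**Lemma 8.** *Every vertex lies in at most two members of $\mathcal Q$, and every edge of $G_0$ lies in exactly one. In particular, $G_0$ is a line graph.*

*Proof.* The vertices $s,s'$ lie in one member only. The hub of $x$ lies in $K_x$ and $L_x$. If $(p,q)$ is an arm of $x$ and $\{p,q\}$ enters $y$, then $p$ lies in $K_x$ and $K_y$, while $q$ lies in $L_x$ and $K_y$.

It remains to check that no two vertices lie in the same two members. If $x$ is not a fork, the vertices of $L_x$ have distinct second cliques, because the ports of $x$ enter distinct cells other than $x$. All remaining pairs have the form $\{K_x,K_y\}$, and they arise in two ways. Either $x\to y$ and the vertex is the mate of the unique port from $x$ to $y$, or $x,y$ are the relays entered by one fork and the vertex is the tip of that fork. By Observation 7, these cases are exclusive, and in each case the pair determines the vertex. ∎

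We will need the following nonadjacencies.

**Lemma 9.** *Let $x$ be a cell. The following hold in $G_0$.*

*(a) If $(p,q)$ is an arm of $x$, then the only neighbors of $q$ in $K_x$ are $h_x$ and $p$.*

*(b) If a port $P$ of $x$ enters $y$, then no vertex owned by $y$ has a neighbor in $K_x\setminus P$.*

*Proof.* Vertices with different owners are adjacent only in two situations:

- (i) one lies in a port, and the other is the hub or a base of the cell that this port enters;
- (ii) their owners are two relays whose ports enter the same set cell.

Every vertex of $K_x$ is owned by $x$ or by some $x'$ with $x'\to x$.

For (a), the tip $q$ is not adjacent to the base of another arm of $x$, since their ports enter different cells. Consider a vertex owned by $x'$. Situation (i) joins it to no tip of $x$, because $x\not\to x'$. Situation (ii) does not apply, because $x'$ and $x$ are not both relays.

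For (b), the cells $x,y$ are not both relays, $y\not\to x$, and $P$ is the only port from $x$ to $y$. So a vertex owned by $x$ can have a neighbor owned by $y$ only if it lies in $P$.

Now consider a vertex owned by $x'$. Acyclicity gives $x'\ne y$ and $y\not\to x'$. If $x'\to y$, then $x'$ has more than one port, so $y$ is a relay entered by two ports. This contradicts Observation 7, and hence (i) does not apply. Finally, (ii) would require $x'$ and $y$ to be relays whose ports both enter $x$, contradicting acyclicity. ∎

Call an edge *rigid* if its cost is at least $W^4$. A solution of cost at most $k$ contains no rigid edge.

**Lemma 10.** *Let $x$ be a cell.*

*(a) Every edge from $h_x$ to another vertex of $K_x$ is rigid.*

*(b) For every base $p$ of $x$, there is a vertex $r\in K_x\setminus\{h_x,p\}$ such that $pr$ is rigid.*

*(c) If $x$ is not a fork, then $h_xq$ is rigid for every arm $(p,q)$ of $x$.*

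*Proof.* If $x$ is not a fork, its hub has weight $W^4$, which gives (a) and (c). The hub of a fork has weight $W^3$. A fork is entered by the port of a relay, so every vertex of its clique $K_x$ has weight at least $W$. This gives (a) for forks.

For (b), we need a vertex $r$ of weight at least $W^2$. In the start cell we take another base, which exists because $n\ge2$. In any other cell we take the mate of an entering port. ∎

## 4 Forcing the Deletions

In this section, let $F$ be a solution for $G$ of cost at most $k$. Call a port *broken* if its two vertices are nonadjacent in $G-F$. The port $\{s,s'\}$ is broken by construction. The main lemma says that a broken port forces another one.

**Lemma 11.** *Suppose that a broken port enters the cell $x$. Then for every arm $(p,q)$ of $x$, the set $F$ contains $pq$ or $h_xq$.*

*Proof.* Write $h=h_x$, and let $\{a,b\}$ be a broken port entering $x$. Assume that neither $pq$ nor $hq$ belongs to $F$. All adjacencies below refer to $G-F$.

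By Lemma 10(a), the vertex $h$ is adjacent to every other vertex of $K_x$. By Lemma 9(a), the vertex $q$ has no neighbor in $K_x\setminus\{h,p\}$. We find a dart in each of three cases.

*Case 1: $p$ is adjacent to both $a$ and $b$.* Let $z$ be the hub of the cell entered by $\{p,q\}$. The edge $pz$ is rigid by Lemma 10(a). By Lemma 9(b), the vertex $z$ is adjacent to none of $a,h,b$. Thus $(p;\,a,h,b;\,z)$ is a dart.

*Case 2: $p$ is adjacent to exactly one of them,* say $b$. Then $b,p,q$ is an induced path on which $a$ has no neighbor. Thus $(h;\,b,p,q;\,a)$ is a dart.

*Case 3: $p$ is adjacent to neither.* Take $r$ from Lemma 10(b). Since $r$ is adjacent to $p$, it differs from $a$ and $b$. If $r$ is adjacent to both $a$ and $b$, then $(h;\,a,r,b;\,q)$ is a dart. Otherwise $r$ is nonadjacent to one of them, say $a$, and $(h;\,r,p,q;\,a)$ is a dart.

Each case contradicts the assumption that $F$ is a solution. ∎

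Following the broken ports now gives a cover.

**Lemma 12.** *If $G$ has a solution of cost at most $k$, then $U$ is covered by at most $t$ members of $\mathcal S$.*

*Proof.* Suppose that a broken port enters $x$. If $x$ is a fork, then at least one of its ports is broken, by Lemma 11. If $x$ is not a fork, then all its ports are broken, by Lemmas 11 and 10(c).

In particular, every port of the start cell is broken. For each $u\in U$, we can therefore follow broken ports through the relays and forks of $T_u$ until we enter the set cell of some set containing $u$. The port of this set cell is broken as well.

Hence the family $\mathcal S'$ of sets whose set cells own a broken port covers $U$. Each such port is an edge of $F$ of cost $W^2\cdot MW=MW^3$. It follows that
$$|\mathcal S'|\cdot MW^3\le k<(t+1)MW^3,$$
so $|\mathcal S'|\le t$. ∎

## 5 Removing All Darts

For the converse, let $\mathcal S'\subseteq\mathcal S$ be a cover of size at most $t$. For each $u\in U$, choose a set $S_u\in\mathcal S'$ containing $u$. The *route* of $u$ is the sequence of ports that leads from the source through the start cell, along the path of $T_u$ to the leaf $S_u$, and through the set cell of $S_u$ to its cap.

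A port is *active* if it lies on some route, and a cell is *active* if an active port enters it. An active fork owns exactly one active port. All ports owned by any other active cell are active.

For a cell $y$, let $D_y$ be the set of tips of the active ports entering $y$. Define
$$F_0=\bigcup_y\bigl\{\,dv: d\in D_y,\ v\in K_y\setminus\{h_y,d\}\,\bigr\},\qquad F=F_0\setminus\{ss'\}.$$
Thus, within $K_y$, each vertex of $D_y$ keeps only its edge to the hub. We have $G-F=G_0-F_0$, and the two vertices of every active port are nonadjacent in this graph.

**Lemma 13.** *The graph $G-F$ is dart-free.*

*Proof.* Obtain $\mathcal Q'$ from $\mathcal Q$ by replacing each $K_y$ with $K_y\setminus D_y$ and the pairs $\{h_y,d\}$ for $d\in D_y$. By Lemma 8, deletions inside one member of $\mathcal Q$ do not affect any other member. Hence the members of $\mathcal Q'$ are cliques of $G-F$, and they cover all its edges.

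A vertex that is not the hub of an active cell lies in at most two members of $\mathcal Q'$. By Observation 5, it is not the center of a dart.

It remains to consider the hub $h$ of an active cell $x$. Its neighborhood in $G-F$ is the disjoint union of $A=K_x\setminus\{h\}$ and a set $B\subseteq L_x\setminus\{h\}$. The set $A$ induces the clique $A\setminus D_x$ together with the isolated vertices $D_x$.

The set $B$ is a clique. Indeed, if $x$ is not a fork, then no edge of $L_x$ is deleted. If $x$ is a fork, then $L_x=K_y$ for a relay $y$, and $B=K_y\setminus(D_y\cup\{h\})$.

We claim that no edge of $G-F$ joins $A$ and $B$. Every vertex of $B$ is the tip of an arm of $x$ or, if $x$ is a fork, a vertex owned by the relay $y$ above. By Lemma 9(b), a vertex owned by $y$ has no neighbor in $A$. By Lemma 9(a), the only possible neighbor in $A$ of a tip $q$ is its own base $p$. If the port $\{p,q\}$ is active, then $pq$ is deleted. Otherwise $x$ is a fork and its port $\{h,q\}$ is active, so $q\notin B$. This proves the claim.

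The neighborhood of $h$ therefore induces a disjoint union of cliques, and Observation 5 applies again. ∎

**Lemma 14.** *The cost of $F$ is at most $k$.*

*Proof.* There are at most $t$ active caps. For each such cap $y$, the set $F$ contains exactly one edge of $K_y$, and this edge costs $MW^3$.

Consider any other edge $dv\in F$, where $d\in D_y$ and $v\in K_y\setminus\{h_y,d\}$. If $y$ is entered by a port of the source or of a fork, then $w(d)=1$ and $w(v)\le W^3$. Otherwise all ports entering $y$ are owned by the start cell or by relays, so $w(d)=W$ and $w(v)\le W^2$. In both cases $dv$ costs at most $W^3$.

We now count these other edges. The start cell contributes $n$. Each route enters at most $n+1$ relays and $n$ forks, and contributes two edges at each. It also enters one set cell $y$, where it contributes at most $|K_y|-2\le2n$ edges. As $n\ge2$, the total is at most
$$n+n\bigl(2(2n+1)+2n\bigr)=6n^2+3n\le M-1.$$
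The cost of $F$ is thus at most $tMW^3+(M-1)W^3\le k$. ∎

## 6 Finishing the Proof

We first collect the properties of the reduction.

**Lemma 15.** *There is a polynomial parameter transformation from Set Cover parameterized by $n$ to Dart-free Edge Deletion. Every output graph is obtained from the line graph of a multigraph by deleting one edge.*

*Proof.* We output $(G^w,k)$. By Lemmas 12, 13 and 14, the Set Cover instance is a yes-instance if and only if $G$ has a solution of cost at most $k$. By Lemma 6, this holds if and only if $(G^w,k)$ is a yes-instance.

The graph $G$ has $O(n|\mathcal S|)$ vertices. Every weight, and also $k$, is at most $W^4=O(n^{12})$. So the construction takes polynomial time, and the new parameter is polynomial in $n$.

By Lemma 8, the graph $G_0$ is the line graph of some graph $R$. For each vertex $v$ of $G_0$, replace the corresponding edge of $R$ by $w(v)$ parallel edges. The line graph of the resulting multigraph is $G_0^w$. Since $w(s)=w(s')=1$, we obtain $G^w$ from $G_0^w$ by deleting one edge. ∎

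*Proof of Theorem 1.* A polynomial compression for the stated instances, composed with the transformation of Lemma 15, would be a polynomial compression for Set Cover parameterized by $n$. By Theorem 3, this implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

*Proof of Theorem 2.* Hardness follows from Lemma 15 and Theorem 4.

For membership, let $(J,k)$ be any instance. Introduce a Boolean variable for each edge of $J$, which is true when that edge is deleted. For every five-vertex set $X$ and every $D\subseteq E(J[X])$ such that $J[X]-D$ is a dart, add the clause stating that the set of deleted edges of $J[X]$ is not exactly $D$. There are $O(|V(J)|^5)$ clauses, each with at most ten literals. The satisfying assignments correspond exactly to the solutions for $J$. This is a polynomial parameter transformation to Min Ones 10-SAT, which belongs to $\mathsf{WK}[1]$ by Theorem 4. ∎

## 7 Concluding Remarks

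We have shown that Dart-free Edge Deletion is incompressible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, although the deletion problem has a polynomial kernel for every four-vertex induced subgraph of the dart. By complementation, incompressibility and $\mathsf{WK}[1]$-completeness also hold for $H$-free Edge Completion when $H$ is the disjoint union of a paw and an isolated vertex.

The proof locates the difference from the claw-free case. In our solutions, the hub of every active relay and fork becomes the center of a claw. Dart-free graphs permit this when the neighborhood is a disjoint union of cliques, and reaching that form forces the next deletion.

The reduction depends on additions being forbidden, since restoring the single edge $ss'$ makes every instance claw-free. In particular, it does not decide whether Claw-free Edge Editing has a polynomial kernel, and that question remains open.

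## References

[1] N. R. Aravind, R. B. Sandeep and N. Sivadasan. Dichotomy results on the hardness of $H$-free edge modification problems. *SIAM Journal on Discrete Mathematics* 31(1), 2017.

[2] S. Bel Houari-Durand, E. Eiben and M. Wahlström. Polynomial kernel and incompressibility for prison-free edge deletion and completion. arXiv:2501.15952, 2025.

[3] L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. *Information Processing Letters* 58(4), 1996.

[4] L. Cai and Y. Cai. Incompressibility of $H$-free edge modification problems. *Algorithmica* 71(3), 2015.

[5] V. Chvátal, J. Fonlupt, L. Sun and A. Zemirline. Recognizing dart-free perfect graphs. *SIAM Journal on Computing* 31(5), 2002.

[6] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[7] M. Dom, D. Lokshtanov and S. Saurabh. Kernelization lower bounds through colors and IDs. *ACM Transactions on Algorithms* 11(2), 2014.

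[8] E. Eiben, W. Lochet and S. Saurabh. A polynomial kernel for paw-free editing. *IPEC*, 2020.

[9] S. Guillemot, F. Havet, C. Paul and A. Perez. On the (non-)existence of polynomial kernels for $P_l$-free edge modification problems. *Algorithmica* 65(4), 2013.

[10] D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström and X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica* 71(3), 2015.

[11] S. Kratsch and M. Wahlström. Two edge modification problems without polynomial kernels. *Discrete Optimization* 10(3), 2013.

[12] J. Krausz. Démonstration nouvelle d'une théorème de Whitney sur les réseaux. *Matematikai és Fizikai Lapok* 50, 1943.

[13] D. Marx and R. B. Sandeep. Incompressibility of $H$-free edge modification problems: Towards a dichotomy. *Journal of Computer and System Sciences* 125, 2022. arXiv:2004.11761.

[14] R. B. Sandeep and N. Sivadasan. A cubic vertex kernel for diamond-free edge deletion and more. arXiv:1507.08792, 2015.

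[15] H. Yuan. A kernel lower bound for claw-free edge completion. arXiv:2612.20429, 2026.

[16] H. Yuan, Y. Ke and Y. Cao. Polynomial kernels for paw-free edge modification problems. *Theoretical Computer Science* 891, 2021.

[17] H. Yuan, Z. Sheng and M. Xiao. A polynomial kernel for claw-free edge deletion. arXiv:2612.29226, 2026.
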